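\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\prl}{(\mathbf{P})_{\lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness and convexity for the plasma problem]
{Uniqueness for large currents and convexity of the plasma region for free boundary problems arising in plasma physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

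\begin{abstract}
We study the plasma problem of Temam and Berestycki--Brezis on a smooth bounded convex domain in dimension $N\geq 3$, for all exponents $1\leq p<\frac{N}{N-2}$. We prove that it has exactly one solution when the current is large, with no assumption on the mass, the energy or the Morse index of the solutions. The main step shows that the mass bound assumed in the spike analysis of Bartolucci--Jevnikar--Wu holds for every solution. We then follow this branch down to the disappearance of the free boundary and prove that the plasma region stays strictly convex all along it. In particular, Temam's problem has a solution with convex plasma region for every value of the parameter. Finally we prove the conjecture of Bartolucci--Jevnikar--Wu about variational solutions, and we show that for $p>1$ uniqueness can fail on convex domains at intermediate currents.
\end{abstract}
\maketitle

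\section{\bf Introduction}

Fix $N\geq 3$, a bounded domain $\om\subset\R^N$ with $C^{2,\beta}$ boundary, and an exponent
$$
1\leq p<p_N:=\frac{N}{N-2}.
$$
The plasma problem (\cite{Te1,Te2} for $p=1$, \cite{BB} in general) asks for $(\al,\psi)\in\R\times C^{2,\beta}(\overline\om)$ such that
$$
\begin{cases}
-\Delta\psi=[\al+\lm\psi]_+^p & \text{in }\om,\\
\psi=0 & \text{on }\pa\om,\\
\int_\om[\al+\lm\psi]_+^p=1,
\end{cases}
\qquad\qquad\prl
$$
where $\lm\geq0$ is given. For $p>1$ the function ${\rm v}=\lm^{\frac1{p-1}}(\al+\lm\psi)$ solves $-\Delta{\rm v}=[{\rm v}]_+^p$, with boundary value $\gamma=\lm^{\frac1{p-1}}\al$ and total current $I=\lm^{\frac p{p-1}}$. The \emph{plasma region} and the \emph{energy} of a solution are
$$
\om_+=\{x\in\om:\al+\lm\psi>0\},\qquad E=\frac12\int_\om|\nabla\psi|^2 .
$$
A free boundary is present exactly when $\al<0$.

Solutions exist for every $\lm$ (\cite{BB}). Uniqueness is known for $\lm$ below a spectral threshold (\cite{Te2,BB,BJ,BJW,BJWW,BGJWW}), on balls (\cite{BJW}) and on some symmetric domains (\cite{Da}), and it fails on general domains (\cite{Sc,Da}). The natural class in which to look for it is that of convex domains. For the related Lane--Emden equation the planar convex case has just been settled in \cite{CLPZZ,BCDT}.

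In dimension $N\geq3$, Bartolucci, Jevnikar and Wu \cite{BJW} were led by the uniqueness question to ask how solutions can behave as $\lm\to+\infty$. Their answer is in terms of the \emph{mass} of a solution with $\al<0$,
$$
M=\Big(\frac{\lm}{|\al|^{1-p/p_N}}\Big)^{N/2}.
$$
Let $W$ be the positive radial solution of $-\Delta W=[W-1]_+^p$ in $\R^N$ which vanishes at infinity. Write $\{W>1\}=B_{R_0}$ and $M_{p,0}=\int_{\R^N}[W-1]_+^p$. Together with a refinement by Cosentino and Malizia, their result on convex domains is the following.

\medskip
\noindent{\bf Theorem A} (\cite{BJW,CM}). {\it Let $\om$ be convex and $p>1$. Consider solutions of $\prl$ with $\lm_n\to+\infty$, and assume that their masses $M_n$ are bounded. Then they develop a single spike with profile $W$ at the harmonic center of $\om$, and $M_n\to M_{p,0}$.}
\medskip

The hypothesis on $M_n$ says in effect that the number of spikes is bounded. It holds for the particular solutions studied in \cite{FW,We}, but it is false in general. On an annulus the radial solutions have $\psi$ bounded, so that $|\al|\leq C\lm$ and $M\to+\infty$. Moreover, for $N\geq4$ the limit equation has bounded positive entire solutions of infinite mass, such as the three-dimensional profile extended to $\R^3\times\R^{N-3}$. Thus Theorem A leaves room for clouds of spikes, tubes and sheets. Our first result excludes all of them.

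\begin{theorem}\label{thm:mass}
Let $\om$ be convex. There are $\overline\lm$ and $C$, depending only on $\om$ and $p$, such that every solution of $\prl$ with $\lm\geq\overline\lm$ satisfies $\al<0$ and $M\leq C$.
\end{theorem}

This is the main step towards the following uniqueness theorem.

\begin{theorem}\label{thm:uniq}
Let $\om$ be convex. There is $\lm_\infty=\lm_\infty(\om,p)$ such that, for every $\lm>\lm_\infty$, problem $\prl$ has exactly one solution $(\al_\lm,\psi_\lm)$. On $(\lm_\infty,+\infty)$ the functions $\al_\lm$ and $E_\lm$ are of class $C^1$, and
$$
\al_\lm<0,\qquad \frac{d\al_\lm}{d\lm}<0,\qquad \frac{dE_\lm}{d\lm}>0 .
$$
As $\lm\to+\infty$, the mass tends to $M_{p,0}$ and the plasma region shrinks to the harmonic center of $\om$.
\end{theorem}

We know of no earlier unconditional uniqueness theorem for large $\lm$ on general convex domains in dimension $N\geq3$, even for $p=1$.

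A second classical question is whether a convex vessel can confine a convex plasma. In the plane, convex solutions of problems of this type were constructed in \cite{Ac,APP}. Theorem \ref{thm:uniq} provides the starting point for a continuation argument which answers the question for $N\geq3$, far from the asymptotic regime.

\begin{definition}\rm
A solution with $\al<0$ is of {\bf concave type} if $\om_+$ is convex and, with $u=\al+\lm\psi$, the function $u^{\frac{1-p}2}$ (the function $-\log u$ if $p=1$) is convex in $\om_+$.
\end{definition}

For $p=1$ the second condition follows from the first by \cite{BL}. For $p>1$ the exponent is the one known from the Lane--Emden equation (\cite{Lin,LV}). Let $\mathcal S\subset[0,+\infty)\times\R\times C^2(\overline\om)$ be the set of all solutions $(\lm,\al,\psi)$, and let $\mathcal S_-=\mathcal S\cap\{\al<0\}$.

\begin{theorem}\label{thm:convex}
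Let $\om$ be convex.
\begin{itemize}
\item[(a)] For a solution of concave type, the free boundary is a $C^2$ hypersurface with positive principal curvatures, and all the superlevel sets of $\psi$ are convex.
\item[(b)] The solutions of concave type form an open and closed subset of $\mathcal S_-$.
\item[(c)] Let $\mathcal K$ be the connected component of $\mathcal S_-$ which contains the solutions of Theorem \ref{thm:uniq}. All the elements of $\mathcal K$ are of concave type, and the closure of $\mathcal K$ contains a solution $(\lm_c,0,\psi_c)$.
\end{itemize}
In particular there is a solution of concave type for every $\lm>\lm_c$. If $p>1$, there is one for every boundary value $\gamma<0$. If $p=1$, then $\lm_c$ is the first Dirichlet eigenvalue $\lm_1(\om)$, and $\prl$ has a solution with convex plasma region for every $\lm>0$.
\end{theorem}

Our last result is elementary. Part (a) proves the conjecture stated in the introduction of \cite{BJW}, namely that the variational solutions of \cite{BB} have bounded mass on any domain. Part (b) shows that for $p>1$ the restriction to large $\lm$ in Theorem \ref{thm:uniq} is necessary. A dilation of $\om$ multiplies $\lm$ and $\al$ by constants, so it is harmless to assume $B_1\subset\om$.

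\begin{theorem}\label{thm:var}
There are $\lm_0$ and $C$, depending only on $N$ and $p$, such that the following holds for any domain $\om\supset B_1$, convex or not.
\begin{itemize}
\item[(a)] Every variational solution with $\lm\geq\lm_0$ satisfies $\al<0$ and $M\leq C$.
\item[(b)] If $\om\subset\{|x_N|<1\}$ and $\lm_0\leq\lm\leq(2/3)^p|\om|^{1-1/p}$, then $\prl$ has at least two solutions. For $p>1$ this range is not empty if $\om$ is a sufficiently flat ellipsoid.
\end{itemize}
\end{theorem}

Let us describe the two main arguments. Grossi and Takahashi \cite{GT} showed by a dilation identity that two or more point masses cannot be in equilibrium in a convex domain. For an arbitrary plasma a dilation also does work against the pressure, and this term has the wrong sign. We therefore cut the superlevel sets of the current density into parallel chords and dilate only the midpoints of the chords. No pressure term appears, and the Newtonian interaction of any two chords has a sign. This is an infinitesimal form of continuous Steiner symmetrization, which is used in \cite{Br,CHVY} to prove symmetry. We show that, if $M\to+\infty$, most chords are much shorter than their mutual distances. After averaging over directions the motion of the midpoints then becomes a true dilation, and we reach a contradiction without classifying any limit profile.

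Theorem \ref{thm:convex} follows the constant rank strategy of \cite{CF,KL}. The new difficulty is that curvature could be lost on the free boundary. We prove a Hopf lemma, up to the free boundary, for the least eigenvalue of a weighted Hessian. It shows that a flat point would force nonconvex level sets in the vacuum region, which is impossible.

\medskip
\noindent{\bf OPEN PROBLEM.} Our results do not decide whether $\mathcal S_-=\mathcal K$ on a convex domain, nor whether uniqueness holds there for all $\lm$ when $p=1$.
\medskip

Section \ref{sec2} contains the preliminary estimates. Theorems \ref{thm:mass}, \ref{thm:uniq}, \ref{thm:convex} and \ref{thm:var} are proved in Sections \ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6} respectively. The Appendix concerns the Robin function. Theorem A is not used in the proofs.

\section{\bf Preliminary estimates}\label{sec2}

In Sections \ref{sec2}--\ref{sec5} the domain is convex. We write $\delta(x)=\dist(x,\pa\om)$, and $c,C$ denote positive constants which do not depend on the solution. The Green function of $\om$ is
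$$
G(x,y)=\Gamma(x-y)+H(x,y),\qquad \Gamma(x)=\frac{|x|^{2-N}}{N(N-2)\omega_N},\qquad\omega_N=|B_1|,
$$
and $\Rob(x)=-H(x,x)$ is the Robin function, which tends to $+\infty$ at $\pa\om$. The next fact is known, see \cite{CT,Be,LW}. A short proof is included in the Appendix.

\medskip
\noindent{\bf Theorem B.} {\it The Hessian of $\Rob$ is positive definite at every point of $\om$.}
\medskip

The unique critical point of $\Rob$ is the harmonic center, and we take it as the origin. For $s>1$ we have $\om\subset s\om$, so $G(sx,sy)\leq G_{s\om}(sx,sy)=s^{2-N}G(x,y)$ whenever $sx,sy\in\om$. Subtracting $\Gamma$ and differentiating at $s=1$ gives
\begin{equation}\label{dil}
x\cdot\nabla_xH(x,y)+y\cdot\nabla_yH(x,y)\leq-(N-2)H(x,y).
\end{equation}
We also use that $G\geq c_K\Gamma$ on $K\times K$ for every compact $K\subset\om$, and the standard inequality
\begin{equation}\label{interp}
\|\Gamma*g\|_\infty\leq C\|g\|_1^{2/N}\|g\|_\infty^{1/p_N}.
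\end{equation}

\begin{lemma}\label{lem:bdy}
There are $c,\delta_0>0$ such that, for $\lm$ large, every solution of $\prl$ satisfies $\al\leq-c\lm$ and $\om_+\subset K:=\{x\in\om:\delta(x)\geq\delta_0\}$.
\end{lemma}

\begin{proof}
We use moving planes as in \cite{DLN}. Let $r_0$ be the radius in the interior ball condition. For a unit vector $e$ put $d_e(x)=\max_{y\in\overline\om}(y-x)\cdot e$. If $y\in\pa\om$ has outer normal $\nu$, then $d_e(y)\geq r_0(1-\nu\cdot e)$. Hence a ray of direction $-e$ can leave $\om$ only where $d_e\geq r_0$. So for $s\leq r_0/2$ the reflection of the cap $\om\cap\{d_e<s\}$ lies in $\om$. Since $\psi>0$ and the nonlinearity is locally Lipschitz, the moving plane method (\cite{GNN,BN}) gives $\pa_e\psi\leq0$ in $\om\cap\{d_e<r_0/2\}$.

Let $\delta(x)<r_0/8$, and let $\nu$ be the normal at a boundary point nearest to $x$. Then $d_\nu(x)=\delta(x)$, so $d_e(x)<r_0/4$ whenever $|e-\nu|<r_0/(8\diam\om)$. For these $e$ and for $0<t<r_0/4$ we have $x-te\in\om$ and $\psi(x-te)\geq\psi(x)$. Thus $\psi\geq\psi(x)$ on some ball of radius $r_1$ contained in $\{\delta\geq r_1\}$, where $r_1=r_1(\om)>0$.

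Let $\varrho=[\al+\lm\psi]_+^p$, let $\varphi_1>0$ be the first Dirichlet eigenfunction with $\int\varphi_1=1$, and put $A=\int\varrho\varphi_1\leq C$. By the above, $\varrho\leq CA$ in $\{\delta<r_0/8\}$. It follows that $1=\int\varrho\leq CA$. Testing the equation with $\varphi_1$ and using Jensen's inequality,
$$
\frac{\lm A}{\lm_1(\om)}=\int_\om(\al+\lm\psi)\varphi_1-\al\leq A^{1/p}-\al .
$$
Hence $\al\leq-c\lm$ for $\lm$ large.

Comparison with a half-space gives $G(x,y)\leq C\delta(x)|x-y|^{1-N}$. Since $\int\varrho=1$ and $\varrho\leq C$ in $\{\delta<r_0/8\}$, we get $\psi\leq C\delta$ in $\{\delta<r_0/16\}$. In $\om_+$ we have $\psi>|\al|/\lm\geq c$, and the lemma follows.
\end{proof}

For a solution with $\al<0$ we use the variables of \cite{BJW}. Put $f(s)=[s-1]_+^p$ and
$$
v=\frac{\lm}{|\al|}\psi,\qquad \eps^{-2}=\lm|\al|^{p-1},\qquad \rho=\eps^{-2}f(v),\qquad J=\int_\om\rho=\frac{\lm}{|\al|}.
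$$
Then
\begin{equation}\label{eqv}
-\Delta v=\eps^{-2}f(v),\quad v>0\quad\text{in }\om,\qquad v=0\quad\text{on }\pa\om,
\end{equation}
and $M=\eps^{2-N}J$. Conversely, each solution $(\eps,v)$ of \eqref{eqv} comes from exactly one element of $\mathcal S_-$, for which
\begin{equation}\label{back}
\lm=\eps^{-\theta}M^{1-\frac1p},\qquad \al=-(\eps^NM)^{-\frac1p},\qquad\psi=\frac vJ,\qquad\text{where }\ \theta:=\frac Np-(N-2)>0 .
\end{equation}
We introduce a second length,
$$
\ell=J^{\frac1{N-2}},\qquad\text{so that}\qquad M=(\ell/\eps)^{N-2}.
$$
By Lemma \ref{lem:bdy}, $\eps\to0$ and $\ell\leq C$ as $\lm\to+\infty$.

\begin{lemma}\label{lem:morrey}
There is $C$ such that, for $\lm$ large, $\int_{B_r(x)}\rho\leq Cr^{N-2}$ for all $x\in K$ and $r\geq C\eps$.
\end{lemma}

\begin{proof}
Since $J\leq C$, we may assume $r\leq\delta_0/2$. If $v>2$ in $B_r(x)$, then $-\Delta(v-1)\geq\eps^{-2}(v-1)$ there, which forces $\eps^{-2}\leq\lm_1(B_1)r^{-2}$. So for $r\geq C\eps$ we have $v(y)\leq2$ at some $y\in B_r(x)$. On the other hand $v(y)\geq cr^{2-N}\int_{B_r(x)}\rho$ by the Green representation.
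\end{proof}

The next lemma says that, if the mass diverges, the current is carried by a set which is very thin on the scale $\ell$. Here and below we usually omit the index of a sequence.

\begin{lemma}\label{lem:thin}
Consider a sequence of solutions with $\lm\to+\infty$ and $M\to+\infty$. Then, for every $L>0$,
$$
\frac1J\int_\om\min\{\rho,L\ell^{-2}\}\to0 .
$$
\end{lemma}

\begin{proof}
Let $\tilde v(x)=v(\ell x)$ and $\tilde\rho(x)=\ell^2\rho(\ell x)$, extended by zero. In $\om/\ell$ we have
$$
-\Delta\tilde v=\tilde\rho=(\ell/\eps)^2f(\tilde v),\qquad\int\tilde\rho=1,\qquad\text{hence}\quad\int f(\tilde v)\to0 .
$$
Tile $\R^N$ by cubes $Q$ of a fixed side, so small that $2Q\subset\om/\ell$ whenever $Q$ meets $K/\ell$. This is possible because $\ell\leq C$. With $a_Q=\int_Q\min\{\tilde\rho,L\}$, we must show that $\sum_Qa_Q\to0$.

\smallskip
{\bf STEP 1:} {\it $\sup_Qa_Q\to0$.}
Otherwise, after translations and along a subsequence, $a_Q\geq c$ for a fixed cube $Q$. Both $\tilde v$ and $\Delta\tilde v$ are bounded in $L^1(2Q)$. So we may assume that $\tilde v\to U$ in $L^1_{\rm loc}(2Q)$ and a.e., and that $\min\{\tilde\rho,L\}\rightharpoonup g$ weakly-$*$ in $L^\infty$. Then $U\leq1$, and $\mathfrak m:=-\Delta U$ is a measure with $\mathfrak m\geq g\,dx$. Also $\int_Qg>0$, while $g=0$ a.e. on $\{U<1\}$ by dominated convergence.

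This contradicts the fact that the absolutely continuous part of $\Delta U$ vanishes a.e. on a level set of $U$ (\cite{APR}). Here is a direct argument. Choose a density point $x_0$ of $\{U=1\}$ which is a Lebesgue point of $U$ and $g$, with $U(x_0)=1$, $g(x_0)>0$ and $\mathfrak m(B_r(x_0))=O(r^N)$. The mean of $1-U$ over $\pa B_r(x_0)$ equals
$$
\int_0^r\frac{\mathfrak m(B_s(x_0))}{N\omega_Ns^{N-1}}\,ds=O(r^2).
$$
Hence the nonnegative functions $U_r(y)=r^{-2}(1-U(x_0+ry))$ are bounded in $L^1(B_1)$, and their Laplacians are bounded as measures. They are therefore precompact in $L^1_{\rm loc}(B_1)$. They tend to $0$ in measure as $r\to0$, so $\Delta U_r\to0$ in distributions. But $\Delta U_r\geq g(x_0+r\,\cdot)\to g(x_0)>0$, a contradiction.

\smallskip
{\bf STEP 2:} {\it Conclusion.}
We have $\int|\nabla\min\{\tilde v,1\}|^2=\int\tilde\rho=1$, so $|\{\tilde v>\frac12\}|\leq C$ by the Sobolev inequality. Thus $\zeta=\min\{[2\tilde v-1]_+,1\}$ is bounded in $H^1(\R^N)$. Since $\zeta=1$ where $\tilde\rho>0$, the Sobolev inequality in $Q$ gives $a_Q^{(N-2)/N}\leq C_L\|\zeta\|_{H^1(Q)}^2$. Therefore
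$$
\sum_Qa_Q\leq C_L\big(\sup_Qa_Q\big)^{2/N}\|\zeta\|^2_{H^1(\R^N)}\to0 .\qedhere
$$
\end{proof}

\section{\bf The proof of Theorem \ref{thm:mass}}\label{sec3}

It is convenient to write integrals as expectations. Let $e$, $(x,t)$ and $(y,t')$ be independent. The direction $e$ is uniformly distributed on the unit sphere. The points $(x,t)$ and $(y,t')$ are uniformly distributed on the subgraph $\{(x,t):0<t<\rho(x)\}$. Thus $x$ and $y$ have density $\rho/J$.

Let $S$ be the \emph{chord} through $x$, that is, the component of $\{\rho>t\}\cap(x+\R e)$ which contains $x$. Let $\bar x$ be its midpoint and $|S|$ its length. Define $S'$ and $\bar y$ in the same way from $(y,t')$. By Fubini's theorem, conditionally on $(e,t,S,t',S')$ the pair $(x,y)$ is uniformly distributed on $S\times S'$. Almost surely the two chords lie on different lines, and we set
$$
\mathcal Q=-\frac{(\bar x-\bar y)\cdot e}{|S||S'|}\int_S\int_{S'}\pa_e\Gamma(\xi-\xi')\,d\xi'\,d\xi .
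$$

\begin{lemma}\label{lem:chord}
Almost surely $\mathcal Q\geq0$, with equality only if $\bar x\cdot e=\bar y\cdot e$. Moreover
\begin{equation}\label{chord}
\E[\mathcal Q]=\E\big[(\bar x\cdot e)\,e\cdot\nabla_xH(x,y)+(\bar y\cdot e)\,e\cdot\nabla_yH(x,y)\big].
\end{equation}
The same holds, with $H=0$, if $v=\Gamma*\rho$ in $\R^N$ and $\rho=f(v)\not\equiv0$ is continuous with compact support.
\end{lemma}

\begin{proof}
Write $\bar x-\bar y=se+b$ with $b\perp e$ and $b\neq0$. Then $\mathcal Q=-sF'(s)$, where $F$ is obtained from $s\mapsto\Gamma(b+se)$ by averaging twice over intervals centered at $s$. If $g$ is even and strictly decreasing on $(0,\infty)$, then its average over $(s-r,s+r)$ is even and has derivative $\frac{g(s+r)-g(s-r)}{2r}<0$ for $s>0$. This proves the first claim.

At both endpoints of $S$ we have $\rho=t>0$, so $v$ takes the same value there and $\int_S\pa_ev=0$. Since $\bar x$ depends only on the chord, $\E[(\bar x\cdot e)\pa_ev(x)]=0$. By the Green representation this reads
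$$
\E\big[(\bar x\cdot e)\big(\pa_e\Gamma(x-y)+e\cdot\nabla_xH(x,y)\big)\big]=0,
$$
and the integrand is absolutely integrable because $\rho$ is bounded. Exchange $(x,t)$ with $(y,t')$ and add the two identities. Since $\nabla\Gamma$ is odd and $H$ is symmetric, the right-hand side of \eqref{chord} equals $-\E[((\bar x-\bar y)\cdot e)\,\pa_e\Gamma(x-y)]$. Conditioning on the two chords gives \eqref{chord}.
\end{proof}

\noindent{\bf The proof of Theorem \ref{thm:mass}.}
In view of Lemma \ref{lem:bdy}, it is enough to rule out a sequence of solutions with $\lm\to+\infty$ and $M\to+\infty$. For such a sequence $\ell/\eps\to+\infty$.

\smallskip
{\bf STEP 1:} {\it $|S|+|S'|\to0$ and $(|S|+|S'|)/|x-y|\to0$ in probability.}
Let $r(x,t,e)$ be the distance from $x$ to the end of $S$ in the direction $e$, so that $|S|=r(x,t,e)+r(x,t,-e)$. In polar coordinates around $x$,
$$
\omega_N\,\E\big[r(x,t,e)^N\,\big|\,x,t\big]\leq|\{\rho>t\}|\leq\frac Jt .
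$$
If $t\geq L\ell^{-2}$, the right-hand side is at most $\ell^N/L$. Hence, for every $\eta>0$,
$$
\Prob(|S|>\eta\ell)\leq\Prob(t<L\ell^{-2})+\frac C{L\eta^N}
=\frac1J\int_\om\min\{\rho,L\ell^{-2}\}+\frac C{L\eta^N}.
$$
Since $L$ is arbitrary, Lemma \ref{lem:thin} shows that $|S|/\ell\to0$ in probability. The same is true of $|S'|/\ell$. On the other hand, Lemma \ref{lem:morrey} gives $\Prob(|x-y|<\eta\ell)\leq C\eta^{N-2}$ as soon as $\eta\ell\geq C\eps$. Since $\ell\leq C$, both claims follow.

\smallskip
{\bf STEP 2:} {\it The two sides of \eqref{chord}.}
The gradient of $H$ is bounded on $K\times K$, the direction $e$ is independent of $(x,y)$, and $\E[e\otimes e]=\frac1N{\rm Id}$. By STEP 1 we may replace $\bar x,\bar y$ by $x,y$ in the right-hand side of \eqref{chord}, up to $o(1)$. Then \eqref{dil} gives
\begin{equation}\label{upper}
\E[\mathcal Q]=\frac1N\E[x\cdot\nabla_xH+y\cdot\nabla_yH]+o(1)\leq-\frac{N-2}N\,\E[H(x,y)]+o(1).
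\end{equation}
Next fix $\eta\in(0,\frac12)$ and $T>0$. On the event $|S|+|S'|\leq\eta|x-y|$, the vectors $\bar x-\bar y$ and $\xi-\xi'$ in the definition of $\mathcal Q$ differ from $x-y$ by at most $\eta|x-y|$. On this event, therefore,
$$
\mathcal Q=(N-2)\,\Gamma(x-y)\Big(\frac{((x-y)\cdot e)^2}{|x-y|^2}+O(\eta)\Big).
$$
Since $\mathcal Q\geq0$, the last factor is nonnegative, and we obtain a lower bound by replacing $\Gamma$ with $\min\{\Gamma,T\}$. The complementary event has probability $o(1)$, and on it we just use $\mathcal Q\geq0$. As $\eta$ is arbitrary,
\begin{equation}\label{lower}
\E[\mathcal Q]\geq\frac{N-2}N\,\E[\min\{\Gamma(x-y),T\}]-o(1).
\end{equation}
By \eqref{upper} and \eqref{lower}, $\E[\min\{G,T+H\}]\leq o(1)$. But for $T$ large, $\min\{G,T+H\}$ is bounded below by a positive constant on $K\times K$. This is the desired contradiction. \qed

\section{\bf Asymptotics and uniqueness for large $\lm$}\label{sec4}

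We first recall the construction of $W$. Since $p<p_N$, the radial solution of $-\Delta U=[U]_+^p$ with $U(0)=1$ vanishes at a finite radius. Beyond that radius it is harmonic and decreases to a finite negative limit. The other radial solutions which are positive at the origin are $aU(a^{\frac{p-1}2}\,\cdot)$ with $a>0$. Exactly one of them tends to $-1$, and it is $W-1$. We have $W'(r)<0$ for $r>0$, and $W=(R_0/r)^{N-2}$ for $r\geq R_0$. Put $B=B_{2R_0}$.

For $p>1$ the next proposition also follows from Theorem \ref{thm:mass} and Theorem A. We give a direct proof which includes $p=1$. Its last step is the argument of \cite{GT}.

\begin{proposition}\label{pr:spike}
Consider any sequence of solutions with $\lm\to+\infty$, and let $z=J^{-1}\int x\rho\,dx$. Then $z\to0$, $v(z+\eps\,\cdot)\to W$ in $C^2_{\rm loc}(\R^N)$, and eventually $\om_+\subset z+\eps B$.
\end{proposition}

\begin{proof}
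It suffices to prove this along a subsequence.

\smallskip
{\bf STEP 1:} {\it The profile.}
Take points $x_n\in\om_+$ and let $w_n=v(x_n+\eps\,\cdot)$. By Theorem \ref{thm:mass}, $\int f(w_n)=M\leq C$. Since $w_n\leq\Gamma*f(w_n)$, inequality \eqref{interp} gives $\|w_n\|_\infty\leq C\|w_n\|_\infty^{p/p_N}$, so $w_n\leq C$. Then $\int|\nabla w_n|^2=\int w_nf(w_n)\leq C$. As $x_n\in K$, a subsequence converges in $C^2_{\rm loc}(\R^N)$ to a bounded solution $w\in L^{\frac{2N}{N-2}}(\R^N)$ of $-\Delta w=f(w)$, with $w(0)\geq1$.

The function $w$ is globally Lipschitz, so it vanishes at infinity. Hence $f(w)$ has compact support, $w=\Gamma*f(w)$, and $f(w)\not\equiv0$. Lemma \ref{lem:chord} with $H=0$ gives $\bar x\cdot e=\bar y\cdot e$ almost surely. By independence, for a.e. $e$ almost all the midpoints lie on one hyperplane orthogonal to $e$. So $f(w)$ is symmetric about that hyperplane, which must contain its barycenter. Therefore $f(w)$ and $w$ are radial about the barycenter, and $w$ is a translate of $W$.

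\smallskip
{\bf STEP 2:} {\it Finitely many spikes.}
Consider families of points $z_1,\dots,z_m\in\om_+$, defined along a subsequence, such that $v(z_i+\eps\,\cdot)\to W$ in $C^2_{\rm loc}(\R^N)$ and $|z_i-z_j|/\eps\to+\infty$ for $i\neq j$. Such families exist by STEP 1, and $mM_{p,0}\leq C$. Choose one with $m$ maximal. By STEP 1 and maximality, every point of $\om_+$ lies within $O(\eps)$ of some $z_i$, and hence eventually within $\frac32R_0\eps$ of it. Thus $\rho=\sum_i\rho_i$, where $\rho_i$ has compact support in $z_i+\eps B$ and $\int\rho_i=\eps^{N-2}(M_{p,0}+o(1))$.

\smallskip
{\bf STEP 3:} {\it One spike.}
The field $\rho_i\nabla v$ is the gradient of a compactly supported function, so its integral vanishes. Therefore
$$
\sum_{i,j}\iint z_i\cdot\nabla_xG(x,y)\,\rho_i(x)\rho_j(y)\,dx\,dy=0 .
$$
Divide by $\eps^{2N-4}M_{p,0}^2$. In the term $(i,i)$ the contribution of $\Gamma$ vanishes by antisymmetry, and what remains is $-\frac12z_i\cdot\nabla\Rob(z_i)+o(1)$. For $i\neq j$, the terms $(i,j)$ and $(j,i)$ add up to
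$$
-(N-2+o(1))\,\Gamma(z_i-z_j)+z_i\cdot\nabla_xH(z_i,z_j)+z_j\cdot\nabla_yH(z_i,z_j)+o(1).
$$
This is at most $-c<0$, by \eqref{dil} and because $G\geq c_K\Gamma$ on $K\times K$. By Theorem B, $x\cdot\nabla\Rob(x)>0$ for $x\neq0$. We conclude that $m=1$ and $z_1\to0$. Finally $(z-z_1)/\eps\to0$, because $W$ is radial.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\phi\in C^1(\overline B)$ satisfies $\phi=\Gamma*(f'(W)\phi)$, then $\phi=b\cdot\nabla W$ for some $b\in\R^N$.
\end{lemma}

\begin{proof}
The formula extends $\phi$ to a solution of $-\Delta\phi=f'(W)\phi$ in $\R^N$ which vanishes at infinity. Let $\phi_l(r)$ be its coefficient along a spherical harmonic of degree $l$. For each $l$, the solutions of the resulting ODE which are bounded at $r=0$ form a line. For $l=0$ this line is spanned by $W-1+\frac{p-1}2rW'$, which tends to $-1$. Hence $\phi_0=0$. For $l=1$ it is spanned by $\zeta=-W'>0$.

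Let $l\geq2$, and suppose that $(r_1,r_2)$ is a maximal interval on which $\phi_l>0$. On it,
$$
\big(r^{N-1}(\phi_l'\zeta-\phi_l\zeta')\big)'=\big(l(l+N-2)-(N-1)\big)r^{N-3}\phi_l\zeta>0 .
$$
The function $r^{N-1}(\phi_l'\zeta-\phi_l\zeta')$ vanishes at $0$ and at $+\infty$. So it is nonnegative at $r_1$ and nonpositive at $r_2$ in all cases, which is a contradiction. The same applies to $-\phi_l$, so $\phi_l=0$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{thm:uniq}.}

{\bf STEP 1:} {\it Reduction.}
For $(\eps,z)\in\R\times\R^N$ near $(0,0)$, we look for $(w,a)\in C^1(\overline B)\times\R^N$ near $(W,0)$ such that
\begin{equation}\label{red}
\begin{cases}
\displaystyle w(y)-\Gamma*f(w)(y)-\eps^{N-2}\int_BH(z+\eps y,z+\eps y')f(w(y'))\,dy'=a\cdot y\quad\text{in }B,\\[2mm]
\displaystyle\int_By\,f(w)\,dy=0 .
\end{cases}
\end{equation}
For $w$ near $W$, the function $f(w)$ has compact support in $B$ and the set $\{w=1\}$ has measure zero. So $w\mapsto f(w)$ is of class $C^1$ with values in $L^q(B)$ for a fixed $q\in(N,\infty)$, also when $p=1$. Convolution with $\Gamma$ is compact from $L^q(B)$ to $C^1(\overline B)$. Thus \eqref{red} is a $C^1$ equation, and at $\eps=0$ it is solved by $(W,0)$. Its linearization there,
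$$
(\phi,a)\mapsto\Big(\phi-\Gamma*(f'(W)\phi)-a\cdot y,\ \int_By\,f'(W)\phi\Big),
$$
is Fredholm of index zero. Let $(\phi,a)$ be in its kernel. Integrate the first component against $\nabla(f(W))=f'(W)\nabla W$. Since $\Gamma*(f'(W)\nabla W)=\nabla W$, we get $M_{p,0}\,a=0$. Then $\phi=b\cdot\nabla W$ by Lemma \ref{lem:kernel}, and the second component gives $M_{p,0}\,b=0$. By the implicit function theorem, \eqref{red} has a locally unique solution $(w,a)(\eps,z)$. It is of class $C^1$, and $w(0,z)=W$.

Now take the gradient of the first equation in \eqref{red} and integrate it against $f(w)$. The first two terms give zero, so
$$
a\int_Bf(w)=-\eps^{N-1}\Phi(\eps,z),\qquad
\Phi(\eps,z):=\iint\nabla_xH(z+\eps y,z+\eps y')f(w(y))f(w(y'))\,dy\,dy' .
$$
The map $\Phi$ is of class $C^1$, and $\Phi(0,z)=-\frac12M_{p,0}^2\nabla\Rob(z)$. By Theorem B, its zeros near $(0,0)$ form a $C^1$ curve $z=z(\eps)$, $|\eps|<\eps_0$. Put $w_\eps=w(\eps,z(\eps))$.

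\smallskip
{\bf STEP 2:} {\it The branch.}
For $0<\eps<\eps_0$, let $v_\eps$ be the Green potential of $\eps^{-2}f\big(w_\eps(\frac{\cdot-z(\eps)}\eps)\big)$. Since $a=0$, we have $v_\eps(z(\eps)+\eps y)=w_\eps(y)$ for $y\in B$. In the rest of $\om$ the function $v_\eps$ is harmonic, and it is less than $1$ by the maximum principle. So $v_\eps$ solves \eqref{eqv}.

Conversely, take any solution of $\prl$ with $\lm$ large. By Proposition \ref{pr:spike}, $(\eps,z)$ is close to $(0,0)$, and $w=v(z+\eps\,\cdot)$ is close to $W$ and solves \eqref{red} with $a=0$. Hence $z=z(\eps)$ and $v=v_\eps$.

The mass $M(\eps)=\int_Bf(w_\eps)$ and the integral $\int_Bw_\eps f(w_\eps)$ are positive and of class $C^1$ up to $\eps=0$. By \eqref{back},
$$
\lm=\eps^{-\theta}M(\eps)^{1-\frac1p},\qquad|\al|=\eps^{-\frac Np}M(\eps)^{-\frac1p},\qquad
E=\frac{\eps^{2-N}}{2M(\eps)^2}\int_Bw_\eps f(w_\eps).
$$
After decreasing $\eps_0$, all three have negative derivative on $(0,\eps_0)$, and they tend to $+\infty$ as $\eps\to0$. So every large $\lm$ corresponds to exactly one $\eps$, and all the claims follow. \qed

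\section{\bf Convexity of the plasma region}\label{sec5}

Put $k=\frac{p+1}2$ and $\kappa=\frac{p-1}2$. For a $C^2$ function $u$, define on $\{u>0\}$
$$
\chi=\begin{cases}u^{-\kappa}/\kappa&\text{if }p>1,\\-\log u&\text{if }p=1,\end{cases}
\qquad\quad
T[u]=u^kD^2\chi=-D^2u+k\,\frac{\nabla u\otimes\nabla u}u .
$$
A solution in $\mathcal S_-$ is of concave type exactly when $\om_+$ is convex and $T[\al+\lm\psi]\geq0$. The key point is the following Hopf lemma.

\begin{lemma}\label{lem:hopf}
Let $\omega$ be a bounded $C^2$ domain, $\mu>0$, and let $u\in C^2(\overline\omega)$ satisfy
$$
-\Delta u=\mu u^p,\quad u>0,\quad T[u]\geq0\quad\text{in }\omega,\qquad u=0\quad\text{on }\pa\omega .
$$
Let $\tau(x)$ be the least eigenvalue of $T[u](x)$. Then $\tau>0$ in $\omega$. Moreover, if $x_0\in\pa\omega$ has outer normal $\nu$, there is $c>0$ such that $\tau(x_0-s\nu)\geq cs$ for small $s>0$.
\end{lemma}

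\begin{proof}
{\bf STEP 1:} {\it A differential inequality.}
The function $u$ is smooth in $\omega$. With $A=u^\kappa$ we have
$$
\Delta\chi=A(\mu+k|\nabla\chi|^2),\qquad\nabla A=-\kappa A^2\nabla\chi,\qquad A\nabla\chi=-\frac{\nabla u}u .
$$
Fix $x_1\in\omega$. Let $n$ be a unit eigenvector of $D^2\chi(x_1)$ for its least eigenvalue $b=u^{-k}\tau$, and let $\vartheta$ be the value at $x_1$ of $\kappa A\chi_n=-\kappa u_n/u$. At $x_1$ we have $A_n=-\vartheta A$ and $A_{nn}=(2\vartheta^2-\kappa Ab)A$. Differentiating the equation for $\chi$, we get at $x_1$
\begin{align}
\Delta\chi_n&=-\vartheta\Delta\chi+2kAb\chi_n,\label{d1}\\
\Delta\chi_{nn}&=(2\vartheta^2-\kappa Ab)\Delta\chi-4k\vartheta Ab\chi_n+2kA(b^2+\nabla\chi\cdot\nabla\chi_{nn}).\nonumber
\end{align}
Let $\xi(x)=n+\vartheta(x-x_1)$ and $g=D^2\chi(\xi,\xi)$. This choice of $\xi$ removes the term $\vartheta^2\Delta\chi$. Indeed, at $x_1$ we have $g=b$, $\nabla g=\nabla\chi_{nn}+2\vartheta bn$, and
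$$
\Delta g=\Delta\chi_{nn}+4\vartheta\Delta\chi_n+2\vartheta^2\Delta\chi
=-2k\frac{\nabla u}u\cdot\nabla g+2kAb^2-\kappa Ab\Delta\chi .
$$
Also,
$$
A\Delta\chi=\mu u^{p-1}+k\frac{|\nabla u|^2}{u^2},\qquad
\frac{\Delta u^k}{u^k}=-k\mu u^{p-1}+k\kappa\frac{|\nabla u|^2}{u^2},\qquad Ab=\frac\tau u .
$$
It follows that, at $x_1$,
$$
\Delta(u^kg)=\frac{2k\tau^2}u-p\mu u^{p-1}\tau .
$$
The function $q=u^kg/|\xi|^2$ satisfies $q\geq\tau$ near $x_1$, with equality at $x_1$. At that point $\Delta(u^kg)=\Delta q+4\vartheta q_n+2N\vartheta^2\tau$. Since $\tau\geq0$, we obtain $\Delta q+4\vartheta q_n\leq2k\tau^2/u$ at $x_1$.

We claim that $\vartheta$ is bounded independently of $x_1$. This is clear away from $\pa\omega$. Near $\pa\omega$ we have $|\nabla u|\geq c$, by the usual Hopf lemma. Testing $T[u]$ on a vector orthogonal to $\nabla u$ gives $0\leq\tau\leq|D^2u|$. The eigenvector equation
$$
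k\,\frac{u_n}u\,\nabla u=\tau n+D^2u\,n
$$
then bounds $u_n/u$, which proves the claim.

Now let $\varphi$ be a $C^2$ function such that $\tau-\varphi$ has a local minimum at $x_1$. Then so does $q-\varphi$. Hence, with a constant $\Theta$ independent of $x_1$ and $\varphi$,
\begin{equation}\label{visc}
\Delta\varphi\leq\Theta|\nabla\varphi|+\frac{2k\tau^2}u\qquad\text{at }x_1 .
\end{equation}

{\bf STEP 2:} {\it A barrier.}
Suppose that $\tau(y)>0$ and $B_R(y)\subset\omega$. Choose $r\in(0,R)$ such that $\tau>0$ on $\overline{B_r(y)}$. On the annulus $r\leq|x-y|<R$ let $\varphi=e^{-a|x-y|^2}-e^{-aR^2}$, with $a$ so large that $\Delta\varphi>\Theta|\nabla\varphi|+\varphi$. Since $u\geq c\dist(\cdot,\pa\omega)$, we can choose $\eta>0$ such that $2k\eta\varphi\leq u$ on the annulus and $\eta\varphi\leq\tau$ on $\pa B_r(y)$.

We claim that $\tau\geq\eta\varphi$ on the annulus. Otherwise, since $\tau\geq0$ and $\varphi=0$ on $\pa B_R(y)$, the function $\tau-\eta\varphi$ has a negative interior minimum. There $2k\tau^2/u\leq2k\eta^2\varphi^2/u\leq\eta\varphi$. So \eqref{visc}, applied to $\eta\varphi$, contradicts the choice of $a$.

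In particular $\tau>0$ in $B_R(y)$. It follows that $\{\tau>0\}$ is open and closed in $\omega$. It is not empty, since $\chi\to+\infty$ at $\pa\omega$ and so $\chi-|x|^2$ has an interior minimum. Hence $\tau>0$ in $\omega$. The last assertion follows by taking for $B_R(y)$ an interior ball tangent at $x_0$.
\end{proof}

Let $D$ be a bounded domain. We say that $u\in C^2(\overline D)$ is of \emph{strictly concave type} if the following conditions hold:
\begin{itemize}
\item $\omega=\{u>0\}$ is nonempty and convex, $\overline\omega\subset D$, and $u<0$ in $\overline D\setminus\overline\omega$;
\item on $\pa\omega$ we have $\nabla u\neq0$, and $D^2u$ is negative definite on the tangent spaces;
\item $T[u]$ is positive definite in $\omega$.
\end{itemize}

\begin{proposition}\label{pr:strict}
If $(\lm,\al,\psi)$ is of concave type, then $u=\al+\lm\psi$ is of strictly concave type in $\om$, and all its superlevel sets are convex.
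\end{proposition}

\begin{proof}
In the convex ring $\om\setminus\overline{\om_+}$ the function $u$ is harmonic, with boundary values $0$ and $\al<0$. So $u<0$ there. Since $\om_+$ has exterior balls, the Hopf lemma gives $\nabla u\neq0$ on $\pa\om_+$. Thus $\pa\om_+$ is of class $C^2$, and Lemma \ref{lem:hopf} applies with $\omega=\om_+$ and $\mu=\lm$.

The sets $\{u>t\}$ with $t\geq0$ are convex by assumption. Those with $t<0$ are convex by the theorem of Gabriel and Lewis (\cite{Le}), which states that the capacitary potential of a convex ring has convex superlevel sets. Hence $D^2u\leq0$ on $(\nabla u)^\perp$ wherever $\nabla u\neq0$.

It remains to exclude that $u_{ee}(x_0)=0$ for some $x_0\in\pa\om_+$ and some unit tangent vector $e$. Let $\nu$ be the outer normal at $x_0$. For small $s$ put
$$
x_s=x_0+s\nu,\qquad e_s=e-\frac{u_e(x_s)}{u_\nu(x_s)}\,\nu,\qquad\Lambda(s)=-D^2u(x_s)(e_s,e_s).
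$$
Then $e_s\perp\nabla u(x_s)$ and $|e_s|\geq1$. We have $\Lambda(0)=0$, and $\Lambda(s)\geq0$ for $s>0$. For $s<0$, Lemma \ref{lem:hopf} gives
$$
\Lambda(s)=T[u](x_s)(e_s,e_s)\geq c|s| .
$$
Thus we reach a contradiction once we show that $\Lambda$ is differentiable at $0$.

The quotient $u_e(x_s)/u_\nu(x_s)$ is of class $C^1$ and vanishes at $s=0$, and $D^2u$ is continuous. So it suffices to show that $\nabla u_e$ is differentiable at $x_0$. This needs an argument, because $u\notin C^3$ when $p=1$. Use coordinates centered at $x_0$. Since $u_e(0)=0$, in the sense of distributions
$$
-\Delta u_e=h:=p\lm u^{p-1}\mathbf 1_{\om_+}u_e,\qquad|h(y)|\leq C|y| .
$$
On a small ball $B_r$, $u_e$ is the sum of a harmonic function and of $\Gamma*(h\mathbf 1_{B_r})$. Splitting the integral at $|y|=2|x|$, we find
$$
\int_{B_r}\big|\nabla\Gamma(x-y)-\nabla\Gamma(-y)-D^2\Gamma(-y)x\big|\,|y|\,dy=O\Big(|x|^2\log\frac1{|x|}\Big).
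$$
Since $|D^2\Gamma(y)||y|$ is integrable on $B_r$, this proves that $\nabla u_e$ is differentiable at $0$.
\end{proof}

The next lemma is the usual boundary argument of concavity theory, see \cite{Ko}.

\begin{lemma}\label{lem:open}
The functions of strictly concave type form an open subset of $C^2(\overline D)$.
\end{lemma}

\begin{proof}
Let $u$ be such a function. For $L$ large, $-D^2u+L\nabla u\otimes\nabla u$ is positive definite on $\pa\omega$. Choose $\eta\in(0,\frac k{2L})$ such that this remains true, and $\nabla u\neq0$, on the collar $\{|u|\leq\eta\}$ of $\pa\omega$. Let $\tilde u$ be close to $u$ in $C^2(\overline D)$.

On the collar $\tilde u$ has the same two properties, and $\tilde u<2\eta$. So $T[\tilde u]>0$ at the points of the collar where $\tilde u>0$. On $\{u\geq\eta\}$ we have $\tilde u>0$ and $T[\tilde u]>0$ by continuity, and on $\{u\leq-\eta\}$ we have $\tilde u<0$. By the implicit function theorem, $\{\tilde u=0\}$ is a closed connected hypersurface close to $\pa\omega$. Its principal curvatures are positive, so it bounds a convex set, which is $\{\tilde u>0\}$.
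\end{proof}

\begin{lemma}\label{lem:W}
The function $W-1$ is of strictly concave type in $B$.
\end{lemma}

\begin{proof}
Let $u=W-1$, so that $\chi$ is radial with $\chi'>0$ on $(0,R_0)$. By Lemma \ref{lem:hopf} it suffices to show that $\chi''\geq0$. We have $\chi''=u^{-k}(-u''+ku'^2/u)>0$ near $0$ and near $R_0$. Put $Y=-ru'/u$. At a zero of $\chi''$ we have $(N-1)\chi'/r=\Delta\chi>0$, and the computation in \eqref{d1}, in the radial direction, gives
$$
\chi'''=\frac{\Delta\chi}r\,(1-\kappa Y).
$$
Suppose that $(r_1,r_2)$ is a maximal interval on which $\chi''<0$. Then $\chi'''(r_1)\leq0\leq\chi'''(r_2)$, so $\kappa Y(r_1)\geq1\geq\kappa Y(r_2)$. This is absurd if $p=1$. If $p>1$, then $1/\kappa>N-2$ because $p<p_N$. The identity
$$
rY'=Y^2-(N-2)Y+r^2u^{p-1}
$$
shows that $Y'>0$ wherever $\kappa Y\geq1$. Hence $\kappa Y(r_2)>1$, again a contradiction.
\end{proof}

\noindent{\bf The proof of Theorem \ref{thm:convex}.}
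Part (a) is contained in Proposition \ref{pr:strict}. Openness in (b) follows from Proposition \ref{pr:strict} and Lemma \ref{lem:open}. For closedness, note that a solution is of concave type exactly when $\chi$, extended by $+\infty$ outside $\om_+$, is convex. This property passes to pointwise limits of $u$.

By Proposition \ref{pr:spike} and Lemmas \ref{lem:open} and \ref{lem:W}, the solutions with $\lm$ large are of concave type. By (b), so are all the elements of $\mathcal K$.

It remains to show that $\mathcal K$ reaches $\al=0$. For $\lm\geq0$ and $\psi\in C(\overline\om)$ there is a unique $\al=\al(\lm\psi)$ with $\int[\al+\lm\psi]_+^p=1$, and it depends continuously on $\lm\psi$. Problem $\prl$ is the fixed point problem for the compact map
\begin{equation}\label{map}
\mathcal T_\lm(\psi)=\int_\om G(\cdot,y)\,[\al(\lm\psi)+\lm\psi(y)]_+^p\,dy,
\end{equation}
and $\mathcal T_0$ is constant. Every solution satisfies $-\lm\|\psi\|_\infty<\al\leq|\om|^{-1/p}$, so \eqref{interp} gives $\|\psi\|_\infty\leq C(1+\lm\|\psi\|_\infty)^{p/p_N}$. By elliptic estimates, $\mathcal S\cap\{\lm\leq L\}$ is therefore compact for every $L$, and the $C^0$ and $C^2$ topologies agree on $\mathcal S$.

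By the Leray--Schauder continuation theorem (\cite{Ra}), the component $\mathcal C$ of $\mathcal S$ which contains the solution with $\lm=0$ is unbounded. So it contains a solution for every $\lm$. By Theorem \ref{thm:uniq}, its part over $(\lm_\infty,+\infty)$ is the arc $\lm\mapsto(\al_\lm,\psi_\lm)$.

Fix $L>\lm_\infty$. The set $\mathcal C_L=\mathcal C\cap\{\lm\leq L\}$ is compact, and it is connected because it is a retract of $\mathcal C$. Its open subset $\mathcal C_L\cap\{\al<0\}$ is proper, since $\al>0$ at $\lm=0$. In a compact connected metric space, the closure of any component of a proper open subset meets the boundary of that subset (\cite[Chapter V]{Na}). We apply this to the component containing $(L,\al_L,\psi_L)$, which lies in $\mathcal K$. We obtain a solution $(\lm_c,0,\psi_c)$ in the closure of $\mathcal K$. This proves (c).

By connectedness, $\lm$ takes on $\mathcal K$ every value in $(\lm_c,+\infty)$. If $p>1$, then likewise $\gamma=\lm^{\frac1{p-1}}\al$ takes every negative value. If $p=1$, then $\psi_c$ is a positive eigenfunction, so $\lm_c=\lm_1(\om)$. In this case $\al<0$ implies $\lm_1(\om)\int\psi\varphi_1=\int[\al+\lm\psi]_+\varphi_1<\lm\int\psi\varphi_1$. So for $0<\lm\leq\lm_1(\om)$ we have $\al\geq0$, and the plasma region is $\om$ itself. \qed

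\section{\bf Variational solutions and the proof of Theorem \ref{thm:var}}\label{sec6}

Here $\om\supset B_1$ need not be convex. By \cite{BB} (see also \cite[Appendix A]{BJW}), for every $\lm>0$ the free energy
$$
\mathcal F_\lm(\varrho)=\frac p{p+1}\int_\om\varrho^{1+\frac1p}-\frac\lm2\iint G(x,y)\varrho(x)\varrho(y)\,dx\,dy
$$
has a minimizer among the probability densities in $L^{1+\frac1p}(\om)$. Each minimizer has the form $\varrho=[\al+\lm\psi]_+^p$ for a solution of $\prl$, which is called \emph{variational}.

\medskip
\noindent{\bf Proof of (a).}
For $s\leq\frac14$ we have $G\geq G_{B_1}\geq cs^{2-N}$ on $B_s\times B_s$. The uniform density on $B_s$ gives
$$
\min\mathcal F_\lm\leq s^{-N/p}(C_1-c_1\lm s^\theta),
$$
with $\theta$ as in \eqref{back} and with $c_1,C_1$ depending only on $N$ and $p$. For $\lm\geq\lm_0(N,p)$ we can choose $s$ such that $c_1\lm s^\theta=2C_1$. Then $\min\mathcal F_\lm\leq-c\lm^{\frac N{p\theta}}$.

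On the other hand, every solution satisfies $\lm\int\varrho\psi=\int\varrho^{1+\frac1p}-\al$, so that
$$
2\mathcal F_\lm(\varrho)=\frac{p-1}{p+1}\int_\om\varrho^{1+\frac1p}+\al\geq\al .
$$
Hence a variational solution has $\al\leq-c\lm^{\frac N{p\theta}}$. Since $\frac{p\theta}N=1-\frac p{p_N}$, this is the bound $M\leq C$.

\medskip
\noindent{\bf Proof of (b).}
Let $a=|\om|^{-1/p}$ and $\mathcal D=\{\psi\in C(\overline\om):0\leq\lm\psi\leq a/2\}$. For $\psi\in\mathcal D$ the integral constraint gives $a/2\leq\al(\lm\psi)\leq a$. So the density in \eqref{map} is at most $(3a/2)^p$. Comparison with $\frac12(1-x_N^2)$ and the assumption on $\lm$ give
$$
0\leq\lm\mathcal T_\lm(\psi)\leq\frac\lm2\Big(\frac{3a}2\Big)^p\leq\frac a2 .
$$
By Schauder's theorem, $\mathcal T_\lm$ has a fixed point in $\mathcal D$, which is a solution with $\al>0$. By (a) it differs from the variational solution. Finally, the ellipsoids with semiaxes $(L,\dots,L,1)$, $L\geq1$, satisfy $B_1\subset\om\subset\{|x_N|<1\}$, and their volume is arbitrarily large. \qed

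\section{\bf Appendix: the proof of Theorem B}

Let $b$ be the Brownian bridge from $0$ to $0$ in unit time, for the generator $\Delta$. The Dirichlet heat kernel of $\om$ at $(x,x)$ equals $(4\pi t)^{-N/2}\Prob(x+\sqrt t\,b([0,1])\subset\om)$. Integrating in $t$ its difference from the free heat kernel, we get
$$
\Rob(x)=c_N\,\E\big[\sigma(x)^{2-N}\big],\qquad\sigma(x)=\sup\{s>0:x+s\,b([0,1])\subset\om\}.
$$
Let $h(n)=\max_{[0,1]}b\cdot n$, and let $d_n$ be as in the proof of Lemma \ref{lem:bdy}. By convexity of $\om$,
$$
\sigma(x)=\min\big\{d_n(x)/h(n):\ |n|=1,\ h(n)>0\big\}.
$$
Each $d_n$ is affine, so $\sigma$ is positive and concave in $\om$. Fix $x\in\om$ and a unit vector $e$, and let $a$ be the right derivative at $0$ of $t\mapsto\sigma(x+te)$. For small $t>0$ we have $0<\sigma(x\pm te)\leq\sigma(x)\pm ta$. The function $s\mapsto s^{2-N}$ is decreasing and convex, so Fatou's lemma, applied to second differences, gives
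$$
\pa_{ee}\Rob(x)\geq c_N(N-1)(N-2)\,\E\big[\sigma(x)^{-N}a^2\big].
$$
It remains to see that $a\neq0$ with positive probability. Let $\eta\in(0,1)$. With positive probability, $b$ is uniformly $\eta$-close to a loop which runs along the segment $[0,e]$ and back. In that case $|h(n)-[e\cdot n]_+|\leq\eta$ for all $n$, and $\sigma(x)\leq\diam\om/(1-\eta)$. A minimizing $n$ then satisfies
$$
h(n)=\frac{d_n(x)}{\sigma(x)}\geq\frac{(1-\eta)\,\delta(x)}{\diam\om}.
$$
For $\eta$ small this forces $e\cdot n>0$, and so $a\leq-(e\cdot n)/h(n)<0$. \qed

\begin{thebibliography}{99}

\bibitem{Ac} A. Acker, {\it On the convexity of equilibrium plasma configurations}, Math. Methods Appl. Sci. 3 (1981).

\bibitem{APP} A. Acker, L.E. Payne, G. Philippin, {\it On the convexity of level lines of the fundamental mode in the clamped membrane problem, and the existence of convex solutions in a related free boundary problem}, Z. Angew. Math. Phys. 32 (1981).

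\bibitem{APR} L. Ambrosio, A.C. Ponce, R. Rodiac, {\it Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020).

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, {\it Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{BGJWW} D. Bartolucci, G. Gu, A. Jevnikar, J. Wei, R. Wu, {\it Qualitative bifurcation diagram for Grad-Shafranov type equations}, arXiv:2607.26861.

\bibitem{BJ} D. Bartolucci, A. Jevnikar, {\it On the uniqueness and monotonicity of solutions of free boundary problems}, J. Differential Equations 306 (2022).

\bibitem{BJWW} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, {\it Sharp spectral estimates for free boundary problems arising in plasma physics}, Differential Integral Equations 39 (2026).

\bibitem{BJW} D. Bartolucci, A. Jevnikar, R. Wu, {\it Sharp estimates, uniqueness and spikes condensation for superlinear free boundary problems arising in plasma physics}, Calc. Var. Partial Differential Equations (2025).

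\bibitem{BB} H. Berestycki, H. Brezis, {\it On a free boundary problem arising in plasma physics}, Nonlinear Anal. 4 (1980).

\bibitem{BN} H. Berestycki, L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{Be} B. Berndtsson, {\it Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).

\bibitem{BL} H.J. Brascamp, E.H. Lieb, {\it On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem{Br} F. Brock, {\it Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

\bibitem{CF} L.A. Caffarelli, A. Friedman, {\it Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985).

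\bibitem{CT} P. Cardaliaguet, R. Tahraoui, {\it On the strict concavity of the harmonic radius in dimension $N\geq3$}, J. Math. Pures Appl. 81 (2002).

\bibitem{CHVY} J.A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, {\it Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, {\it Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{CM} P. Cosentino, F. Malizia, {\it Simplicity and boundary behavior of spike sequences for a superlinear problem in plasma physics}, arXiv:2505.21402.

\bibitem{Da} E.N. Dancer, {\it A note on uniqueness for the plasma problem}, Z. Angew. Math. Phys. 43 (1992).

\bibitem{DLN} D.G. de Figueiredo, P.-L. Lions, R.D. Nussbaum, {\it A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982).

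\bibitem{FW} M. Flucher, J. Wei, {\it Asymptotic shape and location of small cores in elliptic free-boundary problems}, Math. Z. 228 (1998).

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, {\it Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).

\bibitem{GT} M. Grossi, F. Takahashi, {\it Nonexistence of multi-bubble solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259 (2010).

\bibitem{Ko} N.J. Korevaar, {\it Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983).

\bibitem{KL} N.J. Korevaar, J.L. Lewis, {\it Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. 97 (1987).

\bibitem{LV} K.-A. Lee, J.L. V\'azquez, {\it Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. 219 (2008).

\bibitem{Le} J.L. Lewis, {\it Capacitary functions in convex rings}, Arch. Rational Mech. Anal. 66 (1977).

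\bibitem{LW} X. Liang, W. Wang, {\it Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains}, arXiv:2609.29288.

\bibitem{Lin} C.-S. Lin, {\it Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994).

\bibitem{Na} S.B. Nadler, {\it Continuum Theory. An Introduction}, Marcel Dekker, 1992.

\bibitem{Ra} P.H. Rabinowitz, {\it Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971).

\bibitem{Sc} D.G. Schaeffer, {\it Non-uniqueness in the equilibrium shape of a confined plasma}, Comm. Partial Differential Equations 2 (1977).

\bibitem{Te1} R. Temam, {\it A non-linear eigenvalue problem: the shape at equilibrium of a confined plasma}, Arch. Rational Mech. Anal. 60 (1975).

\bibitem{Te2} R. Temam, {\it Remarks on a free boundary value problem arising in plasma physics}, Comm. Partial Differential Equations 2 (1977).

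\bibitem{We} J. Wei, {\it Multiple condensations for a nonlinear elliptic equation with sub-critical growth and critical behaviour}, Proc. Edinb. Math. Soc. 44 (2001).

\end{thebibliography}

\end{document}
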